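\documentclass[onecolumn,journal]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\bV}{\mathbb{V}}
\newcommand{\bU}{\mathbb{U}}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title{Optimal Linear Codes for Privacy-Preserving Gradient-Type Computation over Arbitrary Finite Fields}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study how many workers are needed to compute $g(X_1)+\dots+g(X_K)$, for a polynomial $g$ of degree $d$, when no single worker may learn anything about the inputs. The Harmonic Coding theorem of Yu and Avestimehr gives the answer $K(d-1)+2$ for linear schemes, provided that the field is large and its characteristic exceeds $d$. We drop both assumptions. Over $\bF_q$, write $d=a(q-1)+b$ with $1\le b\le q-1$. We prove that a linear scheme for all polynomials of degree $d$ needs at least
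\[
q^a(bK+2)-K
\]
workers. Over a prime field, the same bound holds for each individual polynomial of degree $d$. We construct a matching scheme for every $K$ whenever $q-1$ does not divide $d$. For the remaining degrees, the bound is tight up to a term independent of $K$ if $q$ is even or $q=3$, and asymptotically within a factor $(q-1)/(q-2)$ otherwise. The converse rests on a determinantal form of the BCH bound.
\end{abstract}

\section{Introduction}

Many learning and data-analysis tasks reduce to a \emph{gradient-type computation}
\begin{align}\label{eq:def}
f(X_1,\dots,X_K)=g(X_1)+\dots+g(X_K),
\end{align}
where $g$ is a polynomial map. To outsource it privately, a master gives each worker a masked linear combination of the inputs, lets the worker apply $g$, and combines the answers linearly. Yu and Avestimehr \cite{harmonic} showed that their Harmonic Coding does this with $K(d-1)+2$ workers, where $d=\deg g$, and that no linear scheme uses fewer.

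Their theorem depends on the field in two ways. The construction needs many field elements: over a prime field, its choice of parameters requires at least $K+d+1$. The converse for general $g$ needs characteristic greater than $d$. However, a worker can evaluate $g$ only on its given domain, so the designer is not free to enlarge the field. It is therefore natural to ask for the optimum over a prescribed field $\bF_q$, in particular when $d\ge q$.

Our main result is that the optimum is
\begin{align}\label{eq:N}
N_q(K,d)\triangleq q^a(bK+2)-K,\qquad\text{where } d=a(q-1)+b,\quad 1\le b\le q-1,
\end{align}
unless $q-1$ divides $d$. In that case \eqref{eq:N} is still a lower bound, and we attain it exactly or approximately, depending on $q$ and $K$. Thus $K(d-1)+2$ workers suffice as soon as $q\ge d+2$, however large $K$ is. For a fixed field, the number of workers per input grows exponentially with $d$.

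The scheme has two layers. The outer layer sums $g$ over a random affine subspace, which lowers the degree from $d$ to $b$. The inner layer handles degree $b$ by chaining small interpolation identities, all of which reuse the same few field elements.

For the converse, we turn a scheme into a function that is orthogonal to all polynomials of low degree. Privacy determines this function on one subspace. We build from it a matrix of rational functions in one variable. The known values on the subspace make the determinant nonzero, orthogonality makes it vanish to high order at infinity, and the workers bound its number of poles.

\noindent\textbf{Related Work.}
Hiding one input by interpolation along a random line goes back to Shamir \cite{shamir} and to Beaver and Feigenbaum \cite{bf}. Lagrange Coded Computing \cite{lcc} recovers all $K$ evaluations from $Kd+1$ workers over a large field. The idea of cancelling intermediate evaluations along a chain is from \cite{harmonic}, and our inner layer reuses it. Small fields are treated in \cite{boolean,subset} under different security requirements.

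Identities of the same kind define quantum codes with transversal gates. In that language, $K(d-1)+2$ is a lower bound over every field for $g=y_1\cdots y_d$ \cite[Theorem 3.4]{singleton}, as it is by \cite[Lemma 2]{harmonic}. For cubic $g$, the codes of Bravyi and Haah \cite{bh} achieve $3K+8$ over $\bF_2$ for even $K$. Those of Prakash and Saha \cite{ps} achieve $2K+6$ over $\bF_3$ for $K\equiv1\pmod 3$. Li \cite{li} proved that the binary codes are shortest. His argument, as presented by Lin \cite{lin}, uses a generic linear combination of the checks together with its square, which is akin to our use of Frobenius powers. We include $q=2$ because the proof covers it, but our contribution concerns $q\ge3$, where we know of no earlier lower bound for general $K$ beyond $K(d-1)+2$.

For $K=1$ the problem amounts to the minimum distance of generalized Reed--Muller codes, which classically follows from the BCH bound \cite{klp,dgm}. Our converse extends that argument to matrices. We also borrow the use of affine subspaces from this theory, and the passage to a cone from projective Reed--Muller codes \cite{sorensen}. The proofs below are self-contained.

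\section{Problem Formulation}

We use the model of \cite{harmonic}, with no restriction on the field. Let $\bF=\bF_q$ have characteristic $p$, and let $g:\bV\to\bU$ be a nonconstant map between finite-dimensional $\bF$-spaces with fixed bases. We write $g$ in its unique representation with every exponent at most $q-1$. Degrees and monomials of $g$ refer to this representation.

A \emph{linear scheme} with $N$ workers uses independent uniform keys $Z_1,\dots,Z_r\in\bV$. We may assume $r\ge1$. Worker $i$ stores
\[
\tilde X_i=\sum_{k=1}^K\alpha_{ik}X_k+\sum_{j=1}^r\gamma_{ij}Z_j
\]
and returns $g(\tilde X_i)$. The scheme is \emph{valid} for $g$ if its decoding coefficients $\lambda_i$ satisfy
\begin{align}\label{eq:valid}
\sum_{k=1}^Kg(X_k)=\sum_{i=1}^N\lambda_i\,g(\tilde X_i)
\end{align}
for all values of the inputs and keys. All coefficients lie in $\bF$. A random decoder that is independent of the keys gains nothing, since one of its outcomes can be fixed.

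The scheme is \emph{private} if $I(X_1,\dots,X_K;\tilde X_i)=0$ for every $i$ and every input distribution. Put $\alpha_i=(\alpha_{ik})_k$ and $\gamma_i=(\gamma_{ij})_j$. If $\gamma_i\ne0$, then $\tilde X_i$ is uniform and independent of the inputs. If $\gamma_i=0$, it is a function of the inputs. Hence privacy is equivalent to
\begin{align}\label{eq:priv}
\gamma_i\neq0\quad\text{or}\quad\alpha_i=0\qquad\text{for every }i.
\end{align}

A scheme is \emph{$d$-universal} if the same coefficients are valid for every map of degree at most $d$, whatever $\bV$ and $\bU$ are. For given $q$ and $K$, let $N^*(g)$ be the least number of workers in a private scheme valid for $g$. Let $N^*_d$ be the least number in a private $d$-universal scheme. Clearly $N^*(g)\le N^*_{\deg g}$.

\section{Main Results}

Call $g$ \emph{regular} if it has a monomial of degree $\deg g$ in which every exponent is less than $p$. This holds for every $g$ over a prime field, for every $g$ with $\deg g<p$, and for every multilinear $g$.

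\begin{theorem}\label{thm:main}
For every finite field $\bF_q$, every $K\ge1$, and every regular $g$ of degree $d\ge1$,
\[
N^*_d\ \ge\ N^*(g)\ \ge\ N_q(K,d).
\]
Both inequalities are equalities in each of the following cases:
\begin{enumerate}
\item[(i)] $q-1$ does not divide $d$;
\item[(ii)] $q$ is even or $q=3$, and $p$ divides $K$.
\end{enumerate}
\end{theorem}

\begin{remark}
For $q\ge d+2$ we have $a=0$ and $N_q(K,d)=K(d-1)+2$, so Theorem~\ref{thm:main} contains the main theorem of \cite{harmonic}. For $q\le d$ we have $a\ge1$ and $q^ab\ge d$, so $N_q(K,d)>K(d-1)+2$. For example, every polynomial of degree $7$ over $\bF_5$ needs exactly $14K+10$ workers, where the earlier lower bound is $6K+2$.
\end{remark}

\begin{remark}
Consider a ternary triorthogonal matrix with $N$ columns and $K$ logical rows. This means that the coordinatewise product of three rows, repetitions allowed, has nonzero sum exactly when it is the cube of a logical row. After negating some logical rows, these sums equal $1$. The columns $(\alpha_i,\gamma_i)$, with $\lambda_i=1$, then form a valid scheme for $y_1y_2y_3$, and $Z$-distance at least two is condition \eqref{eq:priv}. Hence $N\ge 2K+6$. This improves the bound $2K+2$ of \cite{singleton} and shows that the $[[6m+2,3m-2,2]]_3$ codes of \cite{ps} are shortest possible.
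\end{remark}

The next theorem gives upper bounds for the degrees not covered by case (i). It also shows that formula \eqref{eq:N} cannot hold without exception.

\begin{theorem}\label{thm:rest}
Suppose that $q-1$ divides $d$, so that $b=q-1$. Then
\[
N^*_d\le
\begin{cases}
N_q(K,d)+(p-1)(q-1)q^a&\text{if $q$ is even or $q=3$},\\[2pt]
q^a\Big(\big(q-\frac1{p-1}\big)(K+p^2)+2\Big)-K&\text{otherwise}.
\end{cases}
\]
For $K=1$ we have $N_d^*\ge2q^{a+1}-1>N_q(1,d)$.
\end{theorem}

For irregular $g$ the degree does not determine the optimum: \cite{harmonic} notes that sums of $p$-th powers need only two workers. Let $s_p(m)$ be the sum of the base-$p$ digits of $m$, and let $w(g)$ be the maximum of $\sum_is_p(\nu_i)$ over the monomials $\prod_i x_i^{\nu_i}$ of $g$.

\begin{theorem}\label{thm:irr}
Every nonconstant $g$ satisfies $N^*(g)\ge K(w(g)-1)+2$. Equality holds if $w(g)\le p-2$.
\end{theorem}

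For example, if $q>p\ge5$, then $g(x)=x^{p+1}$ needs exactly $K+2$ workers, although its degree is $p+1$.

\section{Achievability Scheme}\label{sec:ach}

We begin with a small example that shows both layers of the construction.

\subsection{Example for $q=3$, $K=2$, $\deg g=3$}

Take two keys $W$ and $Z$, and put $h(x)=\sum_{t\in\bF_3}g(x+tW)$. Of the powers $1,t,t^2,t^3$, only $t^2$ has nonzero sum over $\bF_3$. Thus $h$ has degree at most one in $x$, and
\[
h(X_1)+h(X_2)=h(Z)+h(X_1+X_2-Z).
\]
Expanding $h$ and isolating the two terms that contain no key gives
\[
g(X_1)+g(X_2)=\sum_{t\in\bF_3}\big[g(Z+tW)+g(X_1+X_2-Z+tW)\big]-\sum_{k=1}^2\sum_{t\ne0}g(X_k+tW).
\]
There are $10=N_3(2,3)$ evaluations on the right, and each argument is masked by a key.

\subsection{General Scheme}

The outer layer is the following reduction.

\begin{lemma}\label{lem:lift}
Let $d=a(q-1)+b$. A private $b$-universal scheme with $N'$ workers yields a private $d$-universal scheme with $q^a(N'+K)-K$ workers.
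\end{lemma}

\begin{proof}
Take fresh keys $W_1,\dots,W_a$. For $t\in\bF^a$ write $tW=\sum_jt_jW_j$, and put $h(x)=\sum_{t\in\bF^a}g(x+tW)$. For fixed $W$, the expression $g(x+tW)$ has total degree at most $d$ in $(x,t)$. A monomial in $t$ sums to zero over $\bF^a$ unless each of its $a$ exponents is a positive multiple of $q-1$. So $h$ has degree at most $b$, and the given scheme is valid for it. Rearranging \eqref{eq:valid} for $h$, we get
\[
\sum_kg(X_k)=\sum_{i=1}^{N'}\sum_{t\in\bF^a}\lambda_i\,g(\tilde X_i+tW)-\sum_k\sum_{t\ne0}g(X_k+tW).
\]
This uses $q^aN'+(q^a-1)K$ workers. Each argument on the right is either an original $\tilde X_i$ or involves a fresh key, so \eqref{eq:priv} holds.
\end{proof}

The inner layer is supplied by the next lemma, which is proved in Appendix~\ref{app:base}.

\begin{lemma}\label{lem:base}
A private $b$-universal scheme with $K(b-1)+2$ workers exists in each of the following cases:
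\begin{enumerate}
\item[(i)] $1\le b\le q-2$;
\item[(ii)] $b=q-1$, the field size $q$ is even or equals $3$, and $p$ divides $K$.
\end{enumerate}
Moreover, for every $q$, if $K=p+mp(p-1)$ with $m\ge0$, there is a private $(q-1)$-universal scheme with $K(q-1)-mp$ workers.
\end{lemma}

In cases (i) and (ii) we have $N'+K=bK+2$. Lemma~\ref{lem:lift} then gives $N_q(K,d)$ workers, which proves the achievability part of Theorem~\ref{thm:main}.

For Theorem~\ref{thm:rest}, observe that a universal scheme for $K'>K$ inputs serves $K$ inputs with one more worker. Set the surplus inputs to zero, and let the extra worker evaluate $g(0)$, so that these terms can be subtracted. Hence an inner scheme with $K'\ge K$ inputs and $N'$ workers gives $N_d^*\le q^a(N'+K')-K$.

If $q$ is even or $q=3$, take the least multiple $K'\ge K$ of $p$. Then $N'+K'=(q-1)K'+2$ and $K'\le K+p-1$. Otherwise, take the least $K'\ge K$ of the form $p+mp(p-1)$. Then $K'<K+p^2$ and
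\[
N'+K'=qK'-\frac{K'-p}{p-1}\le\Big(q-\frac1{p-1}\Big)K'+2 .
\]
This proves both upper bounds in Theorem~\ref{thm:rest}.

For Theorem~\ref{thm:irr}, put $w=w(g)$. The maps $x\mapsto x^{p^j}$ are $\bF_p$-linear, and each monomial of $g$ is a product of at most $w$ of them. So $g$ has degree at most $w$ as a map between $\bF_p$-spaces. If $w\le p-2$, the scheme of Lemma~\ref{lem:base}(i) over $\bF_p$ is therefore valid for $g$. It is also a private linear scheme over $\bF_q$, and it has $K(w-1)+2$ workers.

\section{Converse}\label{sec:conv}

The proof uses two lemmas. The first, proved in Appendix~\ref{app:polar}, replaces $g$ by a product of variables.

\begin{lemma}\label{lem:polar}
Let a linear scheme be valid for $g$, and let $\prod_ix_i^{\nu_i}$ be a monomial of $g$ with $w=\sum_is_p(\nu_i)\ge1$. Then the scheme is valid for a function $y_1^{\tau_1}\cdots y_w^{\tau_w}$ on $\bF^w$, where each $\tau_j$ is a power of $p$. If all $\nu_i<p$, then all $\tau_j=1$.
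\end{lemma}

The second lemma is the main tool and is proved in Appendix~\ref{app:det}. For an $\bF$-valued function $\mu$ on a finite vector space, write $\langle\mu,P\rangle=\sum_v\mu(v)P(v)$.

\begin{lemma}\label{lem:det}
Let $r\ge1$, and let $\mu:\bF^n\times\bF^r\to\bF$ satisfy $\langle\mu,P\rangle=0$ for all polynomials $P$ of degree at most $D$. Suppose that $Y=\{x\in\bF^n:\mu(x,0)\ne0\}$ is nonempty. Let $f_1,\dots,f_R$ be polynomials on $\bF^n$ whose restrictions to $Y$ form a basis of the functions on $Y$. Then for every integer $a\ge0$,
\begin{align}\label{eq:det}
|\supp\mu|\ \ge\ q^a\sum_{i=1}^R\big(D-a(q-1)+2-2\deg f_i\big).
\end{align}
\end{lemma}

We now prove the lower bound in Theorem~\ref{thm:main}. Consider a private scheme that is valid for a regular $g$ of degree $d$. Put $\ell_i=(\alpha_i,\gamma_i)\in\bF^K\times\bF^r$, and let $e_1,\dots,e_K$ be the first $K$ unit vectors of this space.

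By Lemma~\ref{lem:polar}, the scheme is valid for $y_1\cdots y_d$. Let $\xi_1,\dots,\xi_d$ be linear forms on $\bF^K\times\bF^r$, and let the inputs and keys be the values of $(\xi_1,\dots,\xi_d)$ at the unit vectors. Then \eqref{eq:valid} reads
\begin{align}\label{eq:hom}
\sum_kP(e_k)=\sum_i\lambda_iP(\ell_i)
\end{align}
with $P=\xi_1\cdots\xi_d$. In particular, \eqref{eq:hom} holds for every monomial of degree $d$, with no restriction on the exponents. Workers with $\ell_i=0$ contribute nothing to it, and we discard them. By \eqref{eq:priv}, all remaining workers have $\gamma_i\ne0$.

Let $\delta_v$ be the indicator function of the point $v$, and define
\[
\mu=\sum_{c\in\bF^\times}c^{-d}\Big(\sum_k\delta_{ce_k}-\sum_i\lambda_i\delta_{c\ell_i}\Big)+\kappa\,\delta_0,
\]
where $\kappa$ is chosen so that $\langle\mu,1\rangle=0$. Put $\eta=1$ if $\kappa\ne0$, and $\eta=0$ otherwise. If $b<q-1$, then $\sum_cc^{-d}=0$ and so $\eta=0$. Counting points gives
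\begin{align}\label{eq:supp}
|\supp\mu|\le(q-1)(N+K)+\eta .
\end{align}

We claim that $\mu$ is orthogonal to all polynomials of degree at most $D=d+q-2$. For a monomial $P$ of degree $j$ with $1\le j\le D$,
\[
\langle\mu,P\rangle=\Big(\sum_{c\in\bF^\times}c^{j-d}\Big)\Big(\sum_kP(e_k)-\sum_i\lambda_iP(\ell_i)\Big).
\]
The first factor vanishes unless $j\equiv d\pmod{q-1}$. If this congruence holds, then $j\le d$. Raising one positive exponent of $P$ by $d-j$ does not change $P$ as a function, so the second factor vanishes by \eqref{eq:hom}. This proves the claim.

Since all $\gamma_i\ne0$, the set $Y$ of Lemma~\ref{lem:det} consists of the $K(q-1)$ points $ce_k$, together with the origin if $\eta=1$. The monomials $x_k^j$, for $1\le k\le K$ and $1\le j\le q-1$, form a basis of the functions on the nonzero points of $Y$. We have $D-a(q-1)+2=b+q$, so these monomials contribute
\[
K\sum_{j=1}^{q-1}(b+q-2j)=(q-1)bK
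\]
to the sum in \eqref{eq:det}. We adjust the basis as follows.
\begin{itemize}
\item If $\eta=0$, then $\sum_kx_k^{q-1}=1$ on $Y$. We replace $x_1^{q-1}$ by the constant $1$, which raises the sum by $2(q-1)$.
\item If $\eta=1$, then $b=q-1$. We add the constant $1$ to complete the basis, which raises the sum by $b+q=2(q-1)+1$.
\end{itemize}
In both cases, \eqref{eq:det} and \eqref{eq:supp} give
\[
(q-1)(N+K)+\eta\ \ge\ q^a\big((q-1)(bK+2)+\eta\big).
\]
Hence $N+K\ge q^a(bK+2)$, which completes the proof of Theorem~\ref{thm:main}.

For the last statement of Theorem~\ref{thm:rest}, let $K=1$ and $d=(a+1)(q-1)$. For a private $d$-universal scheme, the function $\delta_{e_1}-\sum_i\lambda_i\delta_{\ell_i}$ is orthogonal to all polynomials of degree at most $d$, and it is nonzero at $e_1$ by \eqref{eq:priv}. Translate $e_1$ to the origin, and apply Lemma~\ref{lem:det} with $n=0$ and with $a+1$ in place of $a$. This gives $N+1\ge2q^{a+1}$, whereas $N_q(1,d)+1=q^a(q+1)$.

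The lower bound in Theorem~\ref{thm:irr} follows from Lemma~\ref{lem:polar} and a dimension count, given in Appendix~\ref{app:irr}.

\section{Conclusion}

We have shown that, over any finite field, the optimal universal linear scheme for private gradient-type computation has $q^a(bK+2)-K$ workers whenever $q-1$ does not divide the degree. No scheme tailored to a regular polynomial does better. Two cases are not fully resolved.

\subsection{Degrees Divisible by $q-1$}

If $q$ is even or $q=3$, we leave an additive gap, independent of $K$, when $p$ does not divide $K$. For odd $q\ge5$ we do not determine the coefficient of $K$. It lies between $(q-1)q^a-1$ and $(q-\frac1{p-1})q^a-1$, and the ratio of these numbers is below $(q-1)/(q-2)$.

A better converse would have to use the fact that the summands in \eqref{eq:def} have equal weights. Our proof applies unchanged to any nonzero weights, and for the alternating sum with $K$ even it is tight for every $q$. To see this, subtract two instances of \eqref{eq:full} below, chain the resulting blocks as in Appendix~\ref{app:base}, and apply Lemma~\ref{lem:lift}.

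\subsection{Irregular Polynomials}

Over a non-prime field, Theorem~\ref{thm:irr} settles the irregular $g$ with $w(g)\le p-2$. For larger $w(g)$, one may apply our scheme over any subfield, and Theorem~\ref{thm:irr} still gives a lower bound. We do not know the exact optimum in that range.

\begin{thebibliography}{99}
\bibitem{harmonic} Q. Yu and A. S. Avestimehr, ``Harmonic coding: An optimal linear code for privacy-preserving gradient-type computation,'' arXiv:1904.13206, 2019.
\bibitem{shamir} A. Shamir, ``How to share a secret,'' \emph{Commun. ACM}, vol. 22, 1979.
\bibitem{bf} D. Beaver and J. Feigenbaum, ``Hiding instances in multioracle queries,'' in \emph{Proc. STACS}, 1990.
\bibitem{lcc} Q. Yu, S. Li, N. Raviv, S. M. M. Kalan, M. Soltanolkotabi, and A. S. Avestimehr, ``Lagrange coded computing: Optimal design for resiliency, security, and privacy,'' in \emph{Proc. AISTATS}, 2019.
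\bibitem{boolean} C.-S. Yang and A. S. Avestimehr, ``Coded computing for secure Boolean computations,'' arXiv:2001.08720, 2020.
\bibitem{subset} Z. Deng, V. Ramkumar, and N. Raviv, ``Perfect subset privacy in polynomial computation via Reed-Muller information super-sets,'' arXiv:2405.05567, 2024.
\bibitem{singleton} S. Prakash, ``A Singleton bound for codes with transversal non-Clifford gates, and a Tsfasman--Vl\u{a}du\c{t}--Zink construction for large alphabets,'' arXiv:2612.00424, 2026.
\bibitem{bh} S. Bravyi and J. Haah, ``Magic-state distillation with low overhead,'' \emph{Phys. Rev. A}, vol. 86, 052329, 2012.
\bibitem{ps} S. Prakash and T. Saha, ``Low overhead qutrit magic state distillation,'' arXiv:2403.06228, 2024.
\bibitem{li} Y. Li, ``The exact minimum length of triorthogonal codes,'' Zenodo preprint, doi:10.5281/zenodo.25186619, 2026.
\bibitem{lin} P. Lin, ``A lower bound on the length of binary triorthogonal codes via classical redundancy,'' arXiv:2612.41005.
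\bibitem{klp} T. Kasami, S. Lin, and W. W. Peterson, ``New generalizations of the Reed-Muller codes, Part I: Primitive codes,'' \emph{IEEE Trans. Inf. Theory}, vol. 14, 1968.
\bibitem{dgm} P. Delsarte, J.-M. Goethals, and F. J. MacWilliams, ``On generalized Reed-Muller codes and their relatives,'' \emph{Inform. Control}, vol. 16, 1970.
\bibitem{sorensen} A. B. S{\o}rensen, ``Projective Reed-Muller codes,'' \emph{IEEE Trans. Inf. Theory}, vol. 37, 1991.
\end{thebibliography}

\appendices

\section{Proof of Lemma~\ref{lem:base}}\label{app:base}

A \emph{block} is a $b$-universal scheme with a single key, which has a nonzero coefficient in every coded variable. Every block is private. A block with $K$ inputs is \emph{tight} if it has $K(b-1)+2$ workers.

\emph{Splicing.} Take $n\ge2$ blocks on disjoint sets of inputs. Choose one worker in each, such that their decoding coefficients sum to zero. Let $Z$ be the key of the first block, and let $P$ be the variable stored by its chosen worker. In each other block, replace the key by the linear combination of $Z$ and the inputs that makes the chosen worker store $P$. This combination has a nonzero coefficient of $Z$.

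The identities \eqref{eq:valid} hold for all key values, so they survive the substitution. When we add them, the $n$ terms in $g(P)$ cancel. We obtain a block on all the inputs, in which the chosen workers are gone and the others keep their decoding coefficients.

Splicing two tight blocks gives a tight block. In particular, suppose that a tight block has two workers with opposite coefficients. Then any number of copies can be \emph{chained} into a tight block, by splicing the second of these workers in each copy to the first in the next copy.

\emph{The basic identity.} For $B\subseteq\bF$ and $t\in B$, let $\pi_B(t)=\prod_{u\in B\setminus\{t\}}(t-u)$. If $\phi$ is a polynomial of degree less than $|B|$, Lagrange interpolation shows that $\sum_{t\in B}\phi(t)/\pi_B(t)$ is its coefficient of $t^{|B|-1}$.

Let $g$ have degree at most $b$, with homogeneous part $g_b$ of degree $b$. Fix $t_0\in B$ and take $\phi(t)=g(X+(t-t_0)Z)$, whose coefficient of $t^b$ is $g_b(Z)$. With $\lambda_t=-\pi_B(t_0)/\pi_B(t)$, we get
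\begin{align}\label{eq:line}
g(X)=\sum_{t\in B\setminus\{t_0\}}\lambda_t\,g\big(X+(t-t_0)Z\big)+
\begin{cases}0&\text{if }|B|=b+2,\\ \pi_B(t_0)\,g_b(Z)&\text{if }|B|=b+1.\end{cases}
\end{align}
In the first case, this is a tight block with one input.

\emph{Case $b=1$, $q\ge3$.} Choose nonzero $\lambda_1,\lambda_2\in\bF$ with $\lambda_1+\lambda_2=K$. Two workers storing $Z$ and $(\sum_kX_k-\lambda_1Z)/\lambda_2$ satisfy \eqref{eq:valid} for every affine $g$.

\emph{Case $2\le b\le q-2$, $q$ even.} Take any $B$ of size $b+2$, and label two workers of the resulting block $L$ and $R$. In $K$ copies of the block, splice copies $1$ and $2$ at $R$, copies $2$ and $3$ at $L$, and so on alternately. Equal coefficients sum to zero in characteristic two, so each splice is allowed.

\emph{Case $2\le b\le q-2$, $q$ odd.} Sets with $B=-B$ exist in every size up to $q$, and they satisfy $\pi_B(-t)=(-1)^{|B|-1}\pi_B(t)$. We use only such sets, with $t_0\ne0$. Then $\lambda_{-t_0}=(-1)^{|B|}$. If $|B|\ge4$ is even, there is also a nonzero $t\in B\setminus\{\pm t_0\}$, and $\lambda_{-t}=-\lambda_t$.

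If $b$ is even, take $|B|=b+2$ and chain $K$ copies at the workers $\pm t$.

If $b$ is odd, take $|B|=b+1\ge4$, and add \eqref{eq:line} for $(X_1,Z)$ and for $(X_2,-Z)$. The terms in $g_b$ cancel, leaving a tight block with two inputs and $2b$ workers. Chain $\lfloor K/2\rfloor$ copies at the workers $\pm t$ belonging to the first input. This settles even $K$, and it leaves a worker $-t_0$ with coefficient $+1$. For odd $K$, take in addition a one-input block with $|B|=b+2$. Its worker $-t_0$ has coefficient $-1$. Use this block alone if $K=1$, and otherwise splice it to the chain. This proves (i).

\emph{Case $b=q-1$.} Take $B=\bF$ and $t_0=0$. Since $\pi_{\bF}(t)=-1$ for all $t$, identity \eqref{eq:line} becomes
\begin{align}\label{eq:full}
g(X)=-\sum_{t\ne0}g(X+tZ)-g_b(Z).
\end{align}
Summing over $p$ inputs with the same key removes the term in $g_b$. This gives a block with $p$ inputs and $p(q-1)$ workers, all with coefficient $-1$. Any $p$ such coefficients sum to zero. Starting from one copy, we can therefore repeatedly splice the current block with $p-1$ new copies, removing $p$ workers each time. After $m$ steps there are $K=p+mp(p-1)$ inputs and $K(q-1)-mp$ workers. This is the last assertion of the lemma. For $p=2$ the count equals $K(b-1)+2$, which proves (ii) for even $q$.

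Finally, let $q=3$ and $b=2$. The third difference of $g$ at $Z$, in the directions $X_k-Z$, vanishes. Thus
\[
\sum_{k=1}^3g(X_k)=g(Z)+\sum_{k<l}g(X_k+X_l-Z)-g(X_1+X_2+X_3-2Z).
\]
This is a tight block with three inputs, and it has workers with coefficients $+1$ and $-1$. Chaining $K/3$ copies proves (ii) for $q=3$. \qed

\section{Proof of Lemma~\ref{lem:polar}}\label{app:polar}

Let $\mathcal G$ be the class of scalar functions $h:\bF^n\to\bF$, for all $n$, for which the scheme is valid. It contains every coordinate of $g$ and is closed under linear combinations. It is also closed under composition with linear maps $\bF^{n'}\to\bF^n$, because such maps commute with the encoding.

If $h=\sum_\nu c_\nu x^\nu\in\mathcal G$, with all exponents at most $q-1$, then every monomial of $h$ lies in $\mathcal G$. Indeed,
\[
h(\theta_1x_1,\dots,\theta_nx_n)=\sum_\nu\theta^\nu c_\nu x^\nu\in\mathcal G\qquad\text{for every }\theta\in\bF^n,
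\]
and the functions $\theta\mapsto\theta^\nu$ on $\bF^n$ are linearly independent.

So the given monomial lies in $\mathcal G$. Write $\nu_i=\sum_l\nu_{il}p^l$ in base $p$. Partition $\{1,\dots,w\}$ into sets $J_i$ of size $s_p(\nu_i)$, and substitute $x_i=\sum_{j\in J_i}y_j$. This gives
\[
\prod_i\prod_l\Big(\sum_{j\in J_i}y_j^{p^l}\Big)^{\nu_{il}}\in\mathcal G,
\]
and all exponents in the expansion are still at most $q-1$. For each $i$ and $l$, assign $\tau_j=p^l$ to exactly $\nu_{il}$ of the indices $j\in J_i$. The displayed product has $w$ factors, so in forming $\prod_jy_j^{\tau_j}$ each variable is taken from exactly one factor. The coefficient of this monomial is therefore $\prod_{i,l}\nu_{il}!$, which is nonzero in $\bF$. Hence the monomial lies in $\mathcal G$. If all $\nu_i<p$, only $l=0$ occurs. \qed

\section{Proof of Lemma~\ref{lem:det}}\label{app:det}

Let $s_q(m)$ be the sum of the base-$q$ digits of $m$. We first show that
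\begin{align}\label{eq:digit}
m+1\ \ge\ q^a\big(s_q(m)-a(q-1)+1\big)\qquad\text{for all }m\ge0.
\end{align}
Write $m=m_0+q^am_1$ with $0\le m_0<q^a$, so that $s_q(m)\le s_q(m_0)+m_1$. If $m_0=q^a-1$, the right side of \eqref{eq:digit} is at most $q^a(m_1+1)=m+1$. Otherwise $s_q(m_0)\le a(q-1)-1$, and the right side is at most $q^am_1\le m$.

Identify $\bF^r$ linearly with the field $\bE=\bF_{q^r}$, and let $S=\supp\mu$. Define an $R\times R$ matrix of rational functions in a variable $z$ by
\[
G_{ij}(z)=\sum_{(x,t)\in S}\frac{\mu(x,t)f_i(x)f_j(x)}{z-t}\ \in\ \bE(z).
\]
The degree of a rational function is the degree of its numerator minus that of its denominator. Let $\Sigma$ be the right side of \eqref{eq:det}. We establish three facts about $\det G$.

\emph{Step 1: $\det G\ne0$.} The matrix $zG(z)$ has no pole at $z=0$. Its value there is $\Phi^{\mathsf T}\operatorname{diag}(\mu(x,0))_{x\in Y}\,\Phi$, where $\Phi=(f_i(x))_{x\in Y,\,i\le R}$. Since the $f_i$ form a basis on $Y$, the matrix $\Phi$ is square and invertible. The diagonal entries are nonzero, so this value is an invertible matrix.

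\emph{Step 2: $\deg\det G\le-\Sigma$.} Expanding at infinity, with the convention $0^0=1$, gives
\[
G_{ij}(z)=\sum_{m\ge0}z^{-m-1}\sum_{(x,t)\in S}\mu(x,t)f_i(x)f_j(x)\,t^m .
\]
The maps $t\mapsto t^{q^l}$ are $\bF$-linear, and $t^m$ is a product of $s_q(m)$ of them. So $t^m$ is a polynomial of degree at most $s_q(m)$ in the $r$ coordinates of $t$, with coefficients in $\bE$. The orthogonality hypothesis extends to such polynomials by linearity. Hence the coefficient of $z^{-m-1}$ can be nonzero only if $s_q(m)\ge D+1-\deg f_i-\deg f_j$. By \eqref{eq:digit},
\[
\deg G_{ij}\le-q^a\big(D-a(q-1)+2-\deg f_i-\deg f_j\big).
\]
Each term in the expansion of the determinant uses every index once as a row and once as a column. So every term has degree at most $-\Sigma$.

\emph{Step 3: $\deg\det G\ge-|S|$.} For $I\subseteq S$ with $|I|=R$, let $\Phi_I=(f_i(x))_{(x,t)\in I,\,i\le R}$. By the Cauchy--Binet formula,
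\[
\det G=\sum_{I\subseteq S,\ |I|=R}(\det\Phi_I)^2\prod_{(x,t)\in I}\frac{\mu(x,t)}{z-t}.
\]
Thus $\det G\cdot\prod_{(x,t)\in S}(z-t)$ is a polynomial. It is nonzero by Step 1, so its degree is nonnegative.

Steps 2 and 3 give $|S|\ge\Sigma$. \qed

\section{Proof of the Lower Bound in Theorem~\ref{thm:irr}}\label{app:irr}

The count below is in the spirit of \cite[Lemma 2]{harmonic} and \cite[Theorem 3.4]{singleton}, but it allows a different Frobenius twist in each factor.

Put $w=w(g)$, and consider a private scheme valid for $g$. By Lemma~\ref{lem:polar}, it is valid for some $y_1^{\tau_1}\cdots y_w^{\tau_w}$. Discard the workers with $\ell_i=0$, so that all $\gamma_i\ne0$. Let $\ell_i^{(j)}=(\alpha_i^{(j)},\gamma_i^{(j)})$ be obtained by raising each entry of $\ell_i$ to the power $\tau_j$. Substituting coordinate functions into \eqref{eq:valid}, as in the derivation of \eqref{eq:hom}, gives
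\begin{align}\label{eq:tensor}
\sum_i\lambda_i\,\ell_i^{(1)}\otimes\dots\otimes\ell_i^{(w)}=\sum_{k=1}^Ke_k^{\otimes w}.
\end{align}

Identify $\bF^r$ with $\bE=\bF_{q^r}$, and let $z_{ij}\in\bE$ be the nonzero element corresponding to $\gamma_i^{(j)}$. For $1\le j\le w$, define vectors $v_{j0},\dots,v_{jK}\in\bE^N$ and a linear functional $\Lambda$ on $\bE^N$ by
\[
v_{j0}(i)=1,\qquad v_{jk}(i)=\frac{\alpha_{ik}^{\tau_j}}{z_{ij}}\quad(1\le k\le K),\qquad
\Lambda(v)=\sum_i\lambda_i\,v(i)\prod_{j=1}^wz_{ij}.
\]
Products of vectors are taken coordinatewise. Each $z_{ij}$ is an $\bF$-linear function of $\ell_i^{(j)}$ that vanishes at every $e_k$. So \eqref{eq:tensor} shows that $\Lambda(v_{1k_1}\cdots v_{wk_w})$ equals $1$ if $k_1=\dots=k_w\ne0$, and equals $0$ otherwise.

Let $A_j$ be the span of all products $v_{1k_1}\cdots v_{jk_j}$, and let $A_0$ be the span of the all-one vector. Since $v_{j0}$ is the all-one vector, $A_{j-1}\subseteq A_j$. For $1\le j<w$, consider the $K$ functionals
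\[
v\mapsto\Lambda(v\,v_{j+1,k}\cdots v_{wk}),\qquad 1\le k\le K.
\]
They vanish on $A_{j-1}$. On the vector $v_{1l}\cdots v_{jl}\in A_j$, where $1\le l\le K$, the $k$-th functional equals $1$ if $k=l$ and $0$ otherwise. Hence $\dim A_j\ge\dim A_{j-1}+K$. Finally, $\Lambda$ vanishes on $A_{w-1}$ but not on $A_w$. Therefore $N\ge\dim A_w\ge K(w-1)+2$. \qed

\end{document}
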